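# The Lense–Thirring effect in the anomalistic period to all orders: monotonicity in inclination and sharp bounds

Claude

*Autonomous unpublished manuscript*

**Abstract** The rotation of a primary leaves the anomalistic period of a secondary of given energy unchanged at the lowest order. Beyond that order, the period is known through post-Newtonian series and elliptic integrals. Here the sign of the effect and sharp lower bounds on it are derived for stable bound orbits of the Kerr field, with no expansion in mass, spin, eccentricity or inclination. At fixed apsides, the period increases strictly with the inclination. A retrograde orbit has a longer period than its prograde counterpart, by more than $12\pi S\cos i/(Mc^2\sqrt{1-e^2})$, and this constant is optimal. Compared with a non-rotating primary, the period is shorter for all prograde and polar orbits, and the difference changes sign exactly once. A second sharp bound is obtained for counter-revolving orbits of equal energy. The effect is estimated for Mercury, GRACE–A and two black-hole orbits.

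## 1 Introduction

A primary of mass $M$ and angular momentum $\vec S$ gives a distant secondary the acceleration

$$\vec A=\frac{2G}{c^2r^3}\,\vec v\times\left[\vec S-3(\vec S\cdot\hat r)\hat r\right],\tag{1}$$

which makes the node and the periastron precess [1]. Haranas, Ragos and Gkigkitzis [2] asked how it changes the anomalistic period, the time between successive periastron passages. They obtained a non-zero series in the eccentricity $e$, with a sign depending on $e$ and on the inclination $i$. However, their transverse acceleration contains $\sin i$ where Eq. (1) gives $\cos i$. Iorio [3,4] later showed that, for given initial osculating elements, the correction at this order is zero.

Rotation does affect the period at higher order, and also at the lowest order if the apsides are held fixed. The related azimuthal clock effect was found by Cohen and Mashhoon [5]. It was extended to elliptical orbits by Mashhoon, Iorio and Lichtenegger [6], and to arbitrary bound Kerr orbits by Hackmann and Lämmerzahl [7]. Schmidt [8] and Fujita and Hikida [9] expressed the Kerr frequencies through quadratures and elliptic integrals. Post-Newtonian expansions were given by Sago and Fujita [10] and, for equatorial orbits through fifth order and exactly in $e$, by Laxman [11]. These results allow the period of any given orbit to be evaluated. They do not establish the sign of the effect, or bound it, over all orbits.

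In this paper we prove such statements for every spin up to the extremal one and for orbits all the way to the limit of stability. Theorem 1 gives monotonicity in the inclination, and Theorem 3 gives the sign of the variation sought in [2]. Theorems 2 and 4 give sharp bounds for counter-revolving orbits. The leading weak-field coefficients are not new (compare [6,10,11]). What is new, to our knowledge, is that the inequalities hold in the exact theory.

## 2 The anomalistic period and its variation

### 2.1 An exact expression for the period

We set $G=c=M=1$ and write $a=S\in(0,1]$ for the Kerr parameter. The secondary is a test particle with specific energy $E$, axial angular momentum $L$ and Carter constant $Q$. Put

$$\beta=1-E^2,\quad K=Q+(L-aE)^2,\quad B=Q+L^2+a^2\beta,$$

$$\Delta=r^2-2r+a^2,\quad P=E(r^2+a^2)-aL,\quad \zeta=\cos\theta .$$

In Boyer–Lindquist coordinates and Mino time $\lambda$, the equations of motion are [12,13]

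$$(dr/d\lambda)^2=R=P^2-\Delta(r^2+K)=-\beta r^4+2r^3-Br^2+2Kr-a^2Q,\tag{2}$$

$$(d\zeta/d\lambda)^2=Q-B\zeta^2+a^2\beta\zeta^4,\tag{3}$$

$$d\tau/d\lambda=r^2+a^2\zeta^2,\qquad dt/d\lambda=E\,d\tau/d\lambda+2rP/\Delta .\tag{4}$$

Future-directed motion outside the horizon $r_H=1+\sqrt{1-a^2}$ has $P>0$.

Let $r_1\ge r_2>r_H$ be the apsides. Define the semimajor axis $d=(r_1+r_2)/2$, and put

$$q=r_1r_2,\qquad e=(r_1-r_2)/2d,\qquad p=q/d=d(1-e^2).$$

Division of Eq. (2) gives

$$R=(r_1-r)(r-r_2)U,\quad U=\beta(r+r_1)(r+r_2)-2r+\frac{K-q}{d},\quad a^2Q=qU(0).\tag{5}$$

By an *orbit* we always mean a stable bound one, for which $U>0$ on $[r_2,r_1]$.

We recall the standard ordering of the roots [14]. At the zeros of $\Delta$ we have $R\ge0$, hence $U\le0$. If $\beta\le0$, then $U$ decreases for $r>0$, which contradicts $U(r_H)\le0<U(r_2)$. So $\beta>0$, and Eq. (3) then requires $Q\ge0$. Therefore

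$$U=\beta g,\qquad g=(r-r_3)(r-r_4),\qquad 0\le r_4\le1\le r_H\le r_3<r_2 .\tag{6}$$

With $s=r_3+r_4$ and $\rho=r_3r_4$, Vieta's relations read

$$\beta(2d+s)=2,\quad B=\beta(q+2ds+\rho),\quad 2K=\beta(qs+2d\rho),\quad a^2Q=\beta q\rho .\tag{7}$$

The right side of Eq. (3) is $Q\geq 0$ at $\zeta=0$ and $-L^2$ at $\zeta=1$. It thus factorizes as $\beta(z^2-\zeta^2)(\nu-a^2\zeta^2)$, with $0\le z\le1$ and $\nu\ge a^2$. Put $b=az$, so that $B=\beta(\nu+b^2)$ and $a^2Q=\beta\nu b^2$. Solving Eqs. (7), we find

$$h:=\frac1\beta=d+\frac s2,\quad \nu=q+s(2d+u),\quad g=r^2-s(r-u)+b^2,\quad K=b^2+\frac{sH}{2h},\tag{8}$$

where

$$u=\frac{2db^2}{q-b^2},\qquad H=q-b^2+2du,\qquad q\le H\le q+2du .\tag{9}$$

We call a pair $(s,b)$ *admissible* if $s>0$, $0\le b\le1$ and $g(1)\le0<g(r_2)$. Every orbit gives an admissible pair, and every admissible pair satisfies

$$u<1,\qquad s\ge\frac1{1-u},\qquad \nu>2h>3,\qquad 0<g\le r(r-1)\quad(r\ge r_2).\tag{10}$$

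The first two follow from $g(1)\le0$. The third follows from $q>2d-1$ and $s\ge1$. The last holds because one root of $g$ lies in $[0,1]$ and the other in $[1,r_2)$.

Let $\ell=\sqrt{\beta(\nu-a^2)}$, which exceeds 1 by Eq. (10). Equation (3) at $\zeta=1$ gives $L^2=(1-z^2)\ell^2$. We define the inclination by $x=\cos i=L/\ell$, so that $z=\sin i$ is the largest value of $\cos\theta$. With $k=\ell-aEx>0$, we have

$$b^2=a^2(1-x^2),\qquad K=b^2+k^2,\qquad P=E(r^2+b^2)-axk .\tag{11}$$

Comparison with Eq. (8) turns $k=\ell-aEx$ into

$$\sqrt{sH/2}=\sqrt{\nu-a^2}-ax\sqrt{h-1}.\tag{12}$$

Conversely, a solution $s>0$ of Eq. (12) defines constants of motion whose radial potential is $\beta(r_1-r)(r-r_2)g$.

The substitution $\zeta=z\sin\psi$ shows that the Mino-time mean of $a^2\zeta^2$ is

$$w=b^2m(\kappa),\qquad \kappa=b^2/\nu<1/3 .$$

Here $m$ is the mean of $\sin^2\psi$ with weight $(1-\kappa\sin^2\psi)^{-1/2}$.

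Let $\tau$ and $T$ be the long-term mean intervals between periastron passages, in proper and in coordinate time. For $e=0$ they are the periods of small radial oscillations. With the eccentric anomaly $\eta$, defined by $r=d(1-e\cos\eta)$, Eqs. (4) give

$$\tau=\int_0^{2\pi}\frac{r^2+w}{\sqrt U}\,d\eta,\qquad T=E\tau+\int_0^{2\pi}\frac{2rP}{\Delta\sqrt U}\,d\eta .\tag{13}$$

At fixed apsides, $\tau$ is thus an explicit function of $(s,b^2)$, defined for every admissible pair.

### 2.2 Orbits with the same apsides

Fix $r_1,r_2$, and let $D=\sqrt\Delta$ and $\sigma=\sqrt{r^2+K}$. The function $P$ is affine in $r^2$ and equals $D_j\sigma_j$ at $r_j$. Hence $K$ determines $E$, $L$ and $Q$, and **$P$ increases with $K$ throughout $[r_2,r_1]$.**

In this subsection a prime denotes the derivative in $K$ at fixed $r$. For $r_1=r_2$, divided differences are read as derivatives. We obtain

$$E=\frac{D_1\sigma_1-D_2\sigma_2}{r_1^2-r_2^2},\qquad (E^2)'=\frac1{4d^2}\left(\frac{D_1-D_2}{r_1-r_2}\right)^2-\frac{D_1D_2}{\sigma_1\sigma_2(\sigma_1+\sigma_2)^2}.$$

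So $E^2$ is convex in $K$. Since $dD/dr\ge1$, $D\le r-1$ and $\sigma\ge r$, we also have

$$(E^2)'\ge\frac{2d-1}{4d^2q}>0 .$$

In particular **$E$ and $s$ increase with $K$.**

By Eq. (5), $-U'=(E^2)'(r+r_1)(r+r_2)-1/d$. This is at least $(r_2-1)/(r_1d)$ at $r=r_2$. For $r\ge r_2$ its slope in $r$ is at least $(2d-1)/(d^2r_1)\ge1/(r_1d)$. Therefore

$$-U'\ge\frac{r-1}{r_1d}>0\qquad(r\ge r_2).\tag{14}$$

Next we differentiate $P^2=\Delta(r^2+K)$ at the apsides. This shows that $2(r^2+K)P'-P$ vanishes at $r_1$ and $r_2$, doubly if they coincide. By Eq. (11), this expression is a quadratic in $Y=r^2+b^2$, with leading coefficient $2E'$ and constant term

$$2k^2\left[E(b^2)'-(axk)'\right]+axk=-2ak\,x'(\ell^2+\beta a^2x^2).$$

Here we used $(b^2)'=-2a^2xx'$ and $2kk'=1-(b^2)'$. The product of the roots then gives

$$x'=-\frac{E'\,(r_1^2+b^2)(r_2^2+b^2)}{ak\,(\ell^2+\beta a^2x^2)}<0 .\tag{15}$$

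A value $K\ge0$ describes an orbit exactly when $Q\ge0$ and $U(r_2)>0$. By Eq. (5), $Q$ is concave in $K$. Together with Eq. (14), this shows that these values form a bounded interval, which we suppose non-empty.

The roots $z^2$ and $\nu/a^2$ are simple, so $x$ is smooth near each point of the interval, and $Q$ has the sign of $1-x^2$. By Eq. (15), the interval can therefore begin only at $x=1$. It ends either at $x=-1$ or where $U(r_2)=0$. In the second case the limiting $U$ is $O(\eta^2)$, and both periods diverge by Fatou's lemma.

### 2.3 Dependence on the inclination

The derivative $m_\kappa$ is the covariance of $\sin^2\psi$ and $\sin^2\psi/[2(1-\kappa\sin^2\psi)]$. Both are increasing functions of $\sin^2\psi$, and a standard deviation is at most half the range. Hence

$$0\le m_\kappa\le\frac1{8(1-\kappa)}\le\frac3{16},\qquad \frac12\le m\le\frac12+\frac{3\kappa}{16}.$$

Write $u_b=\partial u/\partial b^2=(2d+u)/(q-b^2)$. Then

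$$\frac{\partial w}{\partial s}=-\kappa^2m_\kappa(2d+u),\qquad \frac{\partial w}{\partial b^2}=m+\kappa m_\kappa(1-\kappa su_b).$$

Since $2d+u<\nu$ and $\kappa su_b\le b^2/(q-b^2)=u/2d<1$, every admissible pair satisfies

$$\frac{\partial w}{\partial s}\ge-\frac{3b^2}{16\nu},\qquad 0<\frac{\partial w}{\partial b^2}\le\frac12+\frac{3\kappa}8 .\tag{16}$$

*The derivative of $\tau$ in $s$.* At fixed $b$,

$$\frac{\partial\tau}{\partial s}=\frac{\tau}{4h}+\sqrt h\int_0^{2\pi}\left[\frac{(r^2+w)(r-u)}{2g}+\frac{\partial w}{\partial s}\right]\frac{d\eta}{\sqrt g}.\tag{17}$$

By Eq. (10), $(r-u)/g\ge1/r$. Also $w\ge b^2/2$ and $r<\nu$, so Eq. (16) shows that the bracket is at least $r/2$. We now use $r/\sqrt g\ge1+1/2r$, together with the facts that the $\eta$-mean of $r$ is $d$ and that of $1/r$ is at least $1/d$. This gives

$$\frac{\partial\tau}{\partial s}\ge\pi\sqrt h\left(1+\frac1{2d}+\frac{2d+1}{4h}\right)\ge\pi\sqrt{d+\tfrac12}\;\frac{3d+1}{2d}.\tag{18}$$

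The last step holds because the middle expression increases with $h$ for $h\ge d+\frac12$.

*The derivative of $\tau$ in $b^2$.* At fixed $s$, we have $\partial g/\partial b^2=1+su_b$, with $su_b\ge2d/q>\kappa$. Since $r^2+w>g$,

$$\frac{r^2+w}{2g}\,\frac{\partial g}{\partial b^2}>\frac{1+\kappa}2\ge\frac{\partial w}{\partial b^2},\qquad\text{and so}\qquad\frac{\partial\tau}{\partial b^2}<0 .\tag{19}$$

Now let $K$, and with it $i$, increase at fixed apsides.

*Retrograde orbits, $x\le0$.* Here $s$ increases and $b$ decreases. So $\tau$ increases by Eqs. (18) and (19).

*Prograde orbits, $x\ge0$.* Here $s$ and $b$ both increase, and we take total derivatives in $s$ along the family. Equation (16) gives $dw/ds\ge-3/(16\nu)$. Since $H$ increases with $b^2$, Eq. (8) gives $dK/ds\ge qd/(2h^2)$. Combining this with Eq. (14) and $U\le r(r-1)/h$, we obtain

$$-\frac{r^2}{2U}\frac{dU}{ds}\ge\frac{rr_2}{4h}>\frac1{4h}>\frac3{16\nu}.$$

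Hence the integrand of $\tau$ increases at every $\eta$.

Finally, $E$ and $P$ increase while $U$ decreases, so $T$ increases as well. We have proved the following.

**Theorem 1.** *For $0<a\le1$ and fixed apsides, the inclinations of the stable bound orbits, if any exist, fill either $[0,\pi]$ or an interval $[0,i_s)$. On this set $T$ and $\tau$ are strictly increasing functions of $i$. In the second case both diverge as $i\to i_s$.*

### 2.4 Counter-revolving orbits with the same apsides

Consider two orbits with the same apsides and with $\cos i=\pm x$, where $x>0$. We label them $+$ (prograde) and $-$ (retrograde). They share $b$, $u$ and $H$, and $s_->s_+$. Put $\alpha=\sqrt{\nu-a^2}$ and $\gamma=\sqrt{h-1}$. Equation (12) gives

$$\frac H2(s_--s_+)=\left[\alpha_--\alpha_++ax(\gamma_++\gamma_-)\right]\left[\alpha_++\alpha_-+ax(\gamma_--\gamma_+)\right]>4ax\,\alpha_+\gamma_+ .\tag{20}$$

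For a retrograde orbit, Eq. (12) also gives $sH/2>\nu-a^2>2ds$. Thus $H>4d$, and by Eq. (9),

$$p>4-2u,\qquad d\ge p>2 .\tag{21}$$

Since $g$ is affine in $s$, every pair $(s,b)$ with $s_+\le s\le s_-$ is admissible. We integrate Eq. (18) over this range and use $\gamma_+^2\ge d-\frac12$ and $E_+^2\ge(d-\frac12)/(d+\frac12)$. The result is

$$E_+(\tau_--\tau_+)>\frac{12\pi ax}{\sqrt{1-e^2}}\cdot\frac{C\,\alpha_+\sqrt q}{H},\qquad C=\left(1-\frac1{2d}\right)\left(1+\frac1{3d}\right).\tag{22}$$

We show that the second factor is at least 1. Write $s=s_+$. By Eq. (21), $C\ge1-1/4d$, so $C^2\ge1-1/2p$. Moreover $\alpha_+^2\ge d(p+2s-\frac12)$ and $H\le d(p+2u)$. It is therefore enough to show that

$$F:=(p-\tfrac12)(p+2s-\tfrac12)-(p+2u)^2=p(2s-1-4u)-s+\tfrac14-4u^2\ge0 .$$

From $s\ge1$ and $s\ge1/(1-u)\ge4u$, the coefficient of $p$ is non-negative. So we may replace $p$ by $4-2u$:

$$F\ge s(7-4u)-\tfrac{15}4-14u+4u^2 .$$

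Since $s(7-4u)\ge4+3/(1-u)\ge4+12u$, we conclude that $F\ge(2u-\frac12)^2\ge0$.

Both $\tau_--\tau_+$ and $T_--T_+$ exceed $E_+(\tau_--\tau_+)$. The first does so because $E_+<1$. The second does so by Eq. (13), because $E$ and $P$ are larger and $U$ is smaller on the retrograde orbit.

*The limit $p\to\infty$.* The following estimates are uniform in $a$, $e$ and $x$. We have $r\ge p/2$, $u=O(1/p)$ and $s<p+1$. Equation (12) shows first that $s$ is bounded, and then that $s=2+O(p^{-1/2})$. Up to factors $1+O(1/p)$, it follows that $H=\alpha^2=q$, $\gamma^2=h=d$ and $g=r^2$. Up to such factors, Eqs. (20) and (17) become

$$s_--s_+=\frac{8ax}{\sqrt p},\qquad \frac{\partial\tau}{\partial s}=\frac{3\pi}2\sqrt d ,$$

and their product is $12\pi ax/\sqrt{1-e^2}$.

For $T$, insert Eq. (11) into Eq. (13). The term containing $axk$ is $O(ax/p)$. The rest of $T-\tau$ has $s$-derivative $O(\sqrt d/p)$. Neither changes the leading term. This proves the second result.

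**Theorem 2.** *Two stable bound orbits with the same apsides and with inclinations $i<\pi/2$ and $\pi-i$ satisfy*

$$T_--T_+>\frac{12\pi a\cos i}{\sqrt{1-e^2}},\qquad \tau_--\tau_+>\frac{12\pi a\cos i}{\sqrt{1-e^2}} .\tag{23}$$

*In each inequality the ratio of the two sides is $1+O(1/p)$ as $p\to\infty$. Hence the bound cannot be raised for any $a$, $e$ or $i$ by a constant independent of $p$.*

### 2.5 Polar and equatorial orbits, and the sign of the variation

We now compare with a non-rotating primary, whose quantities carry the index 0. For it $b=u=0$, and Eq. (12) gives $s_0=2p/(p-4)$. Stability means $s_0<r_2$, that is, $p>6+2e$. We assume this, so $r_2>4$.

For a polar orbit, $x=0$ and $b=a$, and Eq. (12) is linear in $s$. Its solution satisfies

$$\frac2s-\frac2{s_0}=\frac{2u(d-1)-4da^2/q}{q-a^2}>0,$$

because $u>2da^2/q$ and $d>2$. Thus $0<s<s_0$, so $g>0$ for $r\geq r_2$ and the polar orbit exists.

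Move from $(s,a)$ to $(s_0,a)$ and then to $(s_0,0)$. Along this path $g$ decreases for $r\ge1$ but stays at least $r(r-s_0)$, so all the pairs are admissible. Equations (18) and (19) give $\tau<\tau_0$. In addition $E<E_0$, $U>U_0$ and

$$\frac P\Delta=\frac{E(r^2+a^2)}{r^2+a^2-2r}<\frac{E_0r}{r-2}=\frac{P_0}{\Delta_0}.$$

Hence $T<T_0$.

For a retrograde equatorial orbit, if one exists, $x=-1$ and $b=0$. Since $h>2$, Eq. (12) gives

$$sq/2>\nu-a^2+a^2(h-1)>q+2ds .$$

So $s>s_0$, and consequently $\tau>\tau_0$, $E>E_0$ and $U<U_0$. Furthermore $k=\ell+aE>2aE$ and $r>4$, so $k(r-2)>aEr$. This is equivalent to $P/\Delta>Er/(r-2)$. Hence $T>T_0$.

If no such orbit exists, the periods diverge at $i_s$. In either case, Theorem 1 yields the following.

**Theorem 3.** *Let $0<a\le1$ and $p>6+2e$. There is a unique critical inclination $i_c\in(\pi/2,\pi)$ such that the stable bound orbits with these apsides have $T<T_0$ for $i<i_c$ and $T>T_0$ for $i>i_c$. The same holds for $\tau$, with its own critical inclination.*

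### 2.6 Counter-revolving orbits with the same energy

Finally, consider two orbits with the same $E$ and $Q$ and with opposite $L\ne0$. This is the comparison in which the lowest-order effect vanishes. The orbits share $B$ and $w$. Their potentials (2) differ only through

$$K_\pm=Q+L^2+a^2E^2\mp2aE|L| .$$

We let $K$ run from $K_+$ to $K_-$ with the other coefficients of $R$ fixed.

Write $R=r(2K-V)$. By Descartes' rule, $r^2\,dV/dr=3\beta r^4-4r^3+Br^2-a^2Q$ has at most three positive zeros. Each of the two orbits gives one zero in its interval $(r_3,r_2)$ and another in its interval $[r_2,r_1]$.

The retrograde potential is positive on the radial range of the prograde orbit. That range therefore lies in $(r_4^-,r_3^-)$ or in $(r_2^-,r_1^-)$. The first option would give four zeros, so the second holds.

For intermediate $K$, the potential is non-positive at $0$ and positive at $r_H$. It is negative on $(r_3^-,r_2^-)$, positive on the prograde range, and negative at infinity. Thus it has four real roots with $0\le r_4<r_H<r_3<r_2<r_1$, and Eqs. (7) apply to them.

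Following the classical treatment of radial integrals (see [15]), we write $I[f]=\int_0^{2\pi}fU^{-1/2}d\eta$ as the contour integral $\oint fR^{-1/2}dr$ around $[r_2,r_1]$. Differentiating in $K$ and integrating twice by parts, we get

$$\frac{dI[f]}{dK}=\int_0^{2\pi}\frac{d^2}{dr^2}\left(\frac{rf}{U^{3/2}}\right)\sin^2\eta\,d\eta .\tag{24}$$

For $r>r_3$, both $1/\Delta$ and

$$U^{-3/2}=\beta^{-3/2}r^{-3}\left(1+\frac{3s}{2r}+\cdots\right)$$

are power series in $1/r$ with non-negative coefficients. We shall also use

$$\int_0^{2\pi}\frac{\sin^2\eta}{r^3}\,d\eta=\frac{\pi}{q^{3/2}},\qquad\int_0^{2\pi}\frac{d\eta}{r^2}=\frac{2\pi d}{q^{3/2}} .$$

By Eqs. (7), $\beta q<B$ and $sB-2K=\beta(2ds^2+s\rho-2d\rho)>0$. Taking $f=r^2+w$ and keeping only the $1/r$ term of $rfU^{-3/2}$, we find

$$\frac{d\tau}{dK}\ge\frac{3\pi s}{(\beta q)^{3/2}}>\frac{6\pi K}{B^{5/2}} .$$

Equation (21), applied to the retrograde orbit, gives $\beta<1/2$. So the mean of $K_+$ and $K_-$ exceeds $B$, and integration gives $\tau_--\tau_+>24\pi aE|L|/B^{3/2}$.

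For the coordinate time, put $f_\pm=2rP_\pm/\Delta$, and let $I_\pm$ denote $I$ at $K_\pm$. Then

$$T_--T_+=E(\tau_--\tau_+)+\big(I_-[f_-]-I_+[f_-]\big)+I_+\big[4a|L|r/\Delta\big].$$

Since $f_-=2Er+2r(2Er+a|L|)/\Delta$, Eq. (24) gives $dI[f_-]/dK\ge4\pi E/B^{3/2}$. The second term is therefore at least $16\pi aE^2|L|/B^{3/2}$.

In the third term, $\Delta<r^2$ and $U<\beta r^2$ give the lower bound $8\pi a|L|\,d\beta/(\beta q)^{3/2}$. This is at least $8\pi a|L|/B^{3/2}$, because $B/\beta q\ge1+s/2d=1/d\beta$.

As $p\to\infty$, the roots $r_3$ and $r_4$ stay bounded. Equations (7) then give $\beta q/B\to1$, $d\beta\to1$ and $s\to2$, while $K/B\to1$. Every discarded term of the series is smaller than the retained one by a factor $O(1/p)$. We arrive at the last result.

**Theorem 4.** *Two stable bound orbits with the same $E$ and $Q$ and with opposite $L\neq0$ satisfy*

$$T_--T_+>\frac{8\pi(1+5E^2)\,a|L|}{B^{3/2}},\qquad \tau_--\tau_+>\frac{24\pi E\,a|L|}{B^{3/2}},\tag{25}$$

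*where $B=Q+L^2+a^2(1-E^2)$. In each inequality the ratio of the two sides tends to 1 as $p\to\infty$.*

## 3 Numerical results

The values below are direct substitutions in closed formulae.

To first order in $S$, the exterior field of any slowly rotating spherical primary coincides with the Kerr field [16]. The part of the period linear in $S$ changes sign when the orbit is reversed. Restoring units in Theorem 2, we find that at fixed apsides this part is

$$\delta T=-\frac{6\pi S\cos i}{Mc^2\sqrt{1-e^2}}\,(1+\epsilon),\qquad 0\le\epsilon=O\!\left(\frac{GM}{c^2p}\right).\tag{26}$$

At fixed constants of motion, Theorem 4 gives, to leading order,

$$\delta T=-\frac{24\pi S\cos i}{Mc^2}\,\frac{GM}{c^2p}.\tag{27}$$

For comparison with [2], we use the orbital data of that paper and its homogeneous models of the Sun and the Earth. These models overestimate the true spins.

| Secondary | $S/Mc^2$ (s) | Eq. (26) (s/rev) | Eq. (27) (s/rev) | Ref. [2] (s/rev) |
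|---|---|---|---|---|
| Mercury | $6.17\times10^{-6}$ | $-1.2\times10^{-4}$ | $-1.2\times10^{-11}$ | $+9.8\times10^{-5}$ |
| GRACE–A | $1.32\times10^{-8}$ | $-4.2\times10^{-9}$ | $-1.1\times10^{-17}$ | $+1.9\times10^{-7}$ |

Next, take an orbit with $e=0.885$ around a black hole of $4.3\times10^6M_\odot$, like that of the star S2 at the Galactic centre. Theorem 2 guarantees a difference of more than $1.7\times10^3\,a\cos i$ seconds per revolution between the two senses of motion, where $a$ is the dimensionless spin.

As a strong-field case, take $a=1$ and a circular equatorial orbit with $r=10$. The standard epicyclic period

$$T_\pm=\frac{2\pi(r^{3/2}\pm a)}{\sqrt{1-6/r\pm8a/r^{3/2}-3a^2/r^2}}$$

gives $T_+=259.7$, $T_0=314.2$ and $T_-=562.5$. These values are ordered as Theorem 3 requires, and their spread exceeds the bound $12\pi$ of Theorem 2. For the prograde orbit, Eq. (12) gives $s=1.304$, and Eq. (13) returns the same $T_+$.

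## 4 Summary and concluding remarks

At fixed apsides, the anomalistic period in the Kerr field reduces to a function of two variables whose derivatives can be bounded without expansion. It increases strictly with the inclination. For known mass, spin and apsides, the period therefore determines the inclination uniquely. Rotation shortens the period of every prograde or polar orbit, and lengthens it only beyond one critical retrograde inclination.

For counter-revolving orbits with the same apsides, the weak-field difference of periods is a strict lower bound on the exact one. For counter-revolving orbits with the same energy, the null result of [3,4] holds only at the lowest order: the retrograde period is always the longer, by more than the amounts in Eq. (25).

The theorems concern test particles, mean periods and apsides measured in the Boyer–Lindquist radius. For material primaries they describe only the part of the period linear in the spin. Whether the inequalities persist for comparable masses or for other quadrupole moments remains open.
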